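\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of Blomer's bound for 4-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L^p$-norm, Maa{\ss} forms, Poisson summation, lattice points}
\subjclass[2020]{11F12, 11F27}

\begin{abstract}
We give a short proof of Blomer's theorem that $\sum_f \|f\|_4^4 \ll q^{\varepsilon}$ for the Hecke--Maa{\ss} cusp forms of prime level $q$ and bounded eigenvalue. It rests on one application of Poisson summation, Bessel's inequality and a lattice point count in the plane.
\end{abstract}

\maketitle

\section{Introduction}

An $L^2$-normalized function on a surface of volume $V$ satisfies $\|f\|_4^4 \geq 1/V$, with equality only if $|f|$ is constant. The 4-norm therefore measures how evenly the mass of $f$ is spread, and for Hecke eigenforms one expects it to be close to its minimum. This is now known in the eigenvalue aspect \cite{Ki} and in the depth aspect \cite{Fi}, but it appears to be open for an individual form of large prime level.

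Let $q$ be a prime. We equip $X_0(q) = \Gamma_0(q)\backslash \mathbb{H}$ with the measure $d\mu = y^{-2}\,dx\,dy$, of total mass $\pi(q+1)/3$, and write the Laplace eigenvalue of a Maa{\ss} form $f$ as $1/4+t_f^2$. Blomer \cite{Bl} proved that the expected bound $\|f\|_4^4 \ll q^{-1+\varepsilon}$ holds on average.

\begin{theorem}\label{thm1}
Let $T>1$ and $\varepsilon>0$. For every prime $q$ and every orthonormal basis of Hecke--Maa{\ss} cusp forms on $X_0(q)$ one has
\[
 \sum_{|t_f| \leq T} \|f\|_4^4 \ll_{T,\varepsilon} q^{\varepsilon}.
\]
\end{theorem}

As in \cite{Bl}, the basis consists of the newforms together with an orthonormal basis of oldforms, and exceptional eigenvalues are included.

The original proof uses Watson's formula to pass to a double average of triple product $L$-functions. It needs the non-negativity of their central values, the automorphy of $GL_2 \times GL_3$, the Kuznetsov formula in both variables, and a long analysis of character sums and oscillatory integrals. We use none of these. Apart from classical facts on Maa{\ss} forms, our only input is the bound of Hoffstein and Lockhart \cite{HL} for the first Fourier coefficient, which is also needed in \cite{Bl}.

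We obtain Theorem \ref{thm1} by integrating a pointwise estimate. Let $\mathcal{B}$ be the set of newforms in our basis with $|t_f|\leq T$. Call a point $z = x+iy \in \mathbb{H}$ \emph{reduced} if
\begin{equation}\label{reduced}
 |cz+d|^2 \geq 1/q \quad \text{for all } (c,d) \in \mathbb{Z}^2\setminus\{(0,0)\}.
\end{equation}

\begin{theorem}\label{thm2}
If $z$ is reduced, then
\[
 \sum_{f \in \mathcal{B}} |f(z)|^4 \ll_{T,\varepsilon} q^{\varepsilon}(q^{-1}+y^2).
\]
\end{theorem}

The idea is to multiply the Fourier expansion of $f(z)$ by $f(z)$. In each term, the Fourier coefficient is the eigenvalue of a Hecke operator on $f$, and the Bessel function is the eigenvalue of an integral operator on $f$. Up to normalization, $f(z)^2$ is thus the integral of $f$ against a kernel that does not depend on $f$, and Bessel's inequality applies. Poisson summation gives the Fourier expansion of the kernel, and its mean square counts pairs of matrices with equal determinant.

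The closest earlier work is that of Khayutin, Nelson and Steiner \cite{KNS}, which builds on \cite{St, KS}. Using the theta correspondence, they prove a version of Theorem \ref{thm2} for $\sum_f(|f(z)|^2-|f(z')|^2)^2$, for Eichler orders of squarefree level in quaternion algebras. They deduce the analogue of Theorem \ref{thm1} for compact quotients. With some care at the cusps their estimate also gives Theorem \ref{thm1}, and this is the simplest earlier route that we know. Our kernel is their theta function. We also owe to them the use of Bessel's inequality, the choice of fundamental domain, the division of the count according to traces, and the observation that trace and determinant almost determine a matrix. Their machinery serves a more general purpose, and we are able to dispense with it in three places.

\begin{itemize}
\item The kernel is symmetric in two of its three variables (Lemma \ref{symm}). This single fact gives its automorphy and its expansion at both cusps, and it reduces the theta identity of Shimizu \cite{Sh} and Watson \cite{Wa} to a direct unfolding. No Weil representation, adelic lift or spectral expansion is needed.
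\item The kernel is not square-integrable. Instead of subtracting a second kernel, we cut off the cusps with a trivial bound. Pairs of matrices then have to be counted in one lattice only, and not in its dual.
\item All counting is done with the planar lattice $\mathbb{Z}z+\mathbb{Z}$, in the manner of Harcos and Templier \cite{HT1, HT2}. Successive minima of ternary lattices do not occur.
\end{itemize}

For level one the symmetry is known in conformal field theory as triality \cite{DVV}, and the level one case of Lemma \ref{unfold} appears in that setting in \cite[Section 3.1.2 and Appendix C]{BCFMP}.

Sections \ref{sec2} and \ref{sec3} collect what we need about newforms and lattice points. In Section \ref{sec4} we express $f(z)^2$ as an integral of $f$. Section \ref{sec5} disposes of the oldforms, and both theorems are proved in Section \ref{sec6}. Implied constants may depend on $T$ and $\varepsilon$, and the value of $\varepsilon$ may change from line to line. We write $e(x)=e^{2\pi i x}$, $z_j = x_j+iy_j$ and $w = u+iv$.

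\section{Fourier expansions}\label{sec2}

Put $\Gamma = \Gamma_0(q)$ and $W = \sm{0}{-1}{q}{0}$. The entries of a matrix $\gamma$ are always denoted by $\sm{a}{b}{c}{d}$. Let
\[
 R = \{\gamma \in M_2(\mathbb{Z}) : q \mid c\}, \qquad J = \{\gamma \in R : q \mid a,\ q \mid d\} = RW = WR,
\]
and for $n \in \mathbb{Z}$ let $\Delta_n = \{\gamma \in R : \det \gamma = n,\ q \nmid a\}$.

We recall the basic properties of newforms (see \cite{AL} and \cite[Section 6]{DFI}). After multiplication by a scalar of modulus one, each $f\in\mathcal{B}$ has an expansion
\begin{equation}\label{fourier}
 f(z) = \rho_f \sum_{n \neq 0} \lambda_f(n) \sqrt{y}\, K_{it_f}(2\pi |n| y) e(nx)
\end{equation}
with $\rho_f>0$ and $\lambda_f(1)=1$. We have $f(-\bar z) = \lambda_f(-1) f(z)$, so that $\lambda_f(-n)=\lambda_f(-1)\lambda_f(n)$. For all $n \geq 1$, including multiples of $q$, the form $f$ is an eigenfunction of the $n$-th Hecke operator:
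\begin{equation}\label{hecke}
 \sum_{\gamma \in \Gamma\backslash \Delta_n} f(\gamma z) = \sqrt{n}\, \lambda_f(n) f(z).
\end{equation}
Moreover,
\begin{equation}\label{new}
 f(Wz) = \pm f(z), \qquad \sum_{g \in \Gamma \backslash SL_2(\mathbb{Z})} f(gz) = 0,
\end{equation}
where the second identity expresses that $f$ is orthogonal to the cusp forms of level one. In our normalization of the measure, the theorem of Hoffstein and Lockhart \cite{HL} reads
\begin{equation}\label{HL}
 \rho_f^2 \ll q^{-1+\varepsilon}.
\end{equation}

We also need two trivial estimates. Since $f$ is bounded and the sum in \eqref{hecke} has at most $n^2$ terms, we have $|\lambda_f(n)| \leq |n|^{3/2}$. As $|K_{it_f}(y)| \leq K_{1/2}(y) \ll y^{-1/2}e^{-y}$, it follows that
\begin{equation}\label{decay}
 f(z) \ll \rho_f e^{-y} \qquad (y \geq 1/2).
\end{equation}
Next, by the asymptotic formula for the Bessel function there is $Y = Y(T) \geq 1$ such that $K_{it_f}(2\pi y)$ is positive and $\gg 1$ on $[Y,Y+1]$ for all $f\in\mathcal{B}$. The rectangle $(0,1)\times(Y,Y+1)$ embeds into $X_0(q)$. Bessel's inequality, applied to the function equal to $e(x)$ on this rectangle and to zero elsewhere, gives
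\begin{equation}\label{rhosum}
 \sum_{f \in \mathcal{B}} \rho_f^2 \ll 1.
\end{equation}

\section{Lattice points}\label{sec3}

The first lemma is due to Harcos and Templier \cite{HT1}. We include its short proof.

\begin{lemma}\label{plane}
Every orbit of the group $\Gamma \cup \Gamma W$ on $\mathbb{H}$ contains a reduced point with $0\leq x<1$. If $z$ is reduced, then $y \geq 1/(2q)$, and every disc of radius $r$ contains $O(1 + r\sqrt{q} + r^2/y)$ points of $\mathbb{Z}z+\mathbb{Z}$.
\end{lemma}

\textbf{Proof.} Choose $z$ in the orbit with $y$ maximal and $0 \leq x<1$. It suffices to check \eqref{reduced} for coprime $c,d$. If $q \mid c$, then $(c,d)$ is the bottom row of a matrix in $\Gamma$, so $y/|cz+d|^2 \leq y$. If $q \nmid c$, then $(qc,qd)$ is the bottom row of a matrix in $\Gamma W$, so $y/(q|cz+d|^2) \leq y$.

Now let $z$ be reduced, and let $\ell$ be the length of a shortest non-zero vector of $\mathbb{Z}z+\mathbb{Z}$. This lattice has covolume $y$, so $1/q \leq \ell^2 \leq 2y$ by Minkowski's theorem. Its points lie with spacing $\ell$ on parallel lines at distance $y/\ell \geq \ell/2$ from one another. A disc of radius $r$ therefore contains at most $(1+2r/\ell)(1+2r\ell/y) \ll 1+r/\ell+r^2/y$ of them. \qed\medskip

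Let $\sigma_z = y^{-1/2}\sm{y}{x}{0}{1}$, so that $\sigma_z i = z$. For a real matrix $\gamma$ let $P(\gamma;z_1,z_2)$ be the sum of the squares of the entries of $\sigma_{z_1}^{-1}\gamma\sigma_{z_2}$. Then $|\gamma|_z := P(\gamma;z,z)^{1/2}$ is a Euclidean norm on $M_2(\mathbb{R})$.

\begin{lemma}\label{count}
Let $z$ be reduced and $X \geq 1$, and put $A = 1+y\sqrt{q}$ and $B = 1+X/\sqrt{q}$. Then
\begin{align}
 \#\{\gamma \in R : |\gamma|_z \leq X\} &\ll X^2AB^2, \label{countR}\\
 \#\{\gamma \in J : |\gamma|_z \leq X\} &\ll AB^4, \label{countJ}\\
 \#\{(\gamma_1,\gamma_2) \in R^2 : |\gamma_1|_z, |\gamma_2|_z \leq X,\ \det\gamma_1 = \det\gamma_2\} &\ll X^{2+\varepsilon}A^2B^6. \label{pairs}
\end{align}
\end{lemma}

\textbf{Proof.} A matrix is determined by its trace $\tau = a+d$ and the triple $(b,c,s)$, where $s = d-a$. We have
\[
 \sigma_z^{-1}\gamma\sigma_z = \begin{pmatrix} a-cx & (b-sx-cx^2)/y \\ cy & d+cx \end{pmatrix}
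\]
and $cz^2+sz-b = (cx^2+sx-b) - cy^2 + iy(2cx+s)$. Hence $|\gamma|_z \leq X$ implies
\begin{equation}\label{size}
 \tau \ll X, \qquad c \ll X/y, \qquad 2cz+s \ll X, \qquad cz^2+sz-b \ll Xy.
\end{equation}

For $\gamma \in R$ there are $O(1+X/(qy))$ choices of $c$, and each confines the lattice point $sz-b$ to a disc of radius $O(Xy)$. By Lemma \ref{plane}, the number of triples $(b,c,s)$ is
\begin{equation}\label{triples}
 \ll \Bigl(1+\frac{X}{qy}\Bigr)(1+Xy\sqrt{q})B = \Bigl(1+\frac{X}{qy}+Xy\sqrt{q}+\frac{X^2}{\sqrt{q}}\Bigr)B \ll XAB^2,
\end{equation}
because $qy \geq 1/2$. There are $O(X)$ traces, and \eqref{countR} follows.

For $\gamma \in J$ the integers $\tau,c,s$ are divisible by $q$. So there are $O(B)$ traces. The lattice point $(2cz+s)/q$ lies in a disc of radius $O(X/q)$, which by Lemma \ref{plane} leaves $O(B^2)$ pairs $(c,s)$. The last bound in \eqref{size} then leaves $O(1+Xy) = O(AB)$ values of $b$. This proves \eqref{countJ}.

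Finally, the condition $\det\gamma_1 = \det\gamma_2$ means that
\[
 (\tau_1-\tau_2)(\tau_1+\tau_2) = (s_1^2+4b_1c_1)-(s_2^2+4b_2c_2).
\]
If $\tau_1 \neq \pm\tau_2$, then both sides are non-zero and $O(X^2)$. By the divisor bound, the two triples determine $(\tau_1,\tau_2)$ up to $O(X^{\varepsilon})$ possibilities, so \eqref{triples} shows that there are $O(X^{2+\varepsilon}A^2B^4)$ such pairs.

For the remaining pairs we may assume $\tau_1=\tau_2$, after changing the sign of $\gamma_2$. The two matrices then have the same characteristic polynomial, and they are triangular modulo the prime $q$. Hence $(a_2,d_2)$ is congruent to $(a_1,d_1)$ or $(d_1,a_1)$ modulo $q$. Given $\gamma_1$, this confines $\gamma_2$ to at most two cosets of $J$. Each coset contains $O(AB^4)$ matrices of norm at most $X$, as we see by applying \eqref{countJ} to their differences. Multiplying by \eqref{countR}, we obtain \eqref{pairs}. \qed

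\section{The main identity}\label{sec4}

Define
\[
 \Theta(z_1,z_2,z_3) = y_3 \sum_{\gamma \in R} e(x_3 \det\gamma)\, e^{-\pi y_3 P(\gamma;z_1,z_2)}.
\]
Since $\sigma_{gz} \in g\sigma_z SO_2(\mathbb{R})$ for $g\in SL_2(\mathbb{R})$, we have
\begin{equation}\label{equiv}
 P(\gamma;g_1z_1,g_2z_2) = P(g_1^{-1}\gamma g_2;z_1,z_2) \qquad (g_1,g_2 \in SL_2(\mathbb{R})).
\end{equation}
In particular $\Theta$ is $\Gamma$-invariant in $z_1$, and $W^{-1}RW=R$ gives
\begin{equation}\label{fricke}
 \Theta(Wz_1,Wz_2,z_3) = \Theta(z_1,z_2,z_3).
\end{equation}

\begin{lemma}\label{symm}
We have $\Theta(z_1,z_2,z_3) = \Theta(z_3,z_2,z_1)$.
\end{lemma}

\textbf{Proof.} Encode the rows of $\gamma$ by the complex numbers $\alpha = (az_2+b)/\sqrt{y_2}$ and $\beta = (cz_2+d)/\sqrt{y_2}$. Then
\begin{equation}\label{rows}
 \det \gamma = \Im(\alpha\bar\beta), \qquad P(\gamma;z_1,z_2) = \frac{|\alpha - x_1\beta|^2}{y_1} + y_1|\beta|^2.
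\end{equation}
Here $\alpha$ runs over the lattice $\Lambda = (\mathbb{Z}z_2+\mathbb{Z})/\sqrt{y_2}$, and $\beta$ runs independently over $\Lambda' = (q\mathbb{Z}z_2+\mathbb{Z})/\sqrt{y_2}$. Thus
\[
 \Theta(z_1,z_2,z_3) = \sum_{\beta \in \Lambda'} e^{-\pi y_1y_3|\beta|^2} \sum_{\alpha \in \Lambda} y_3\, e\bigl(x_3\Im(\alpha\bar\beta)\bigr)\, e^{-\pi (y_3/y_1)|\alpha-x_1\beta|^2}.
\]
Denote the inner summand by $\phi(\alpha)$. Shifting $\alpha$ by $x_1\beta$ and evaluating the Gaussian integral, we find
\[
 \int_{\mathbb{C}} \phi(\alpha)\, e\bigl(-\Im(\alpha\bar\xi)\bigr)\, d\alpha = y_1\, e\bigl(x_1\Im(\xi\bar\beta)\bigr)\, e^{-\pi (y_1/y_3)|\xi-x_3\beta|^2}.
\]
This is $\phi(\xi)$ with $z_1$ and $z_3$ interchanged. The lattice $\Lambda$ has covolume one and is self-dual for the pairing $\Im(\alpha\bar\xi)$, so the lemma follows from Poisson summation. \qed

\begin{lemma}\label{unfold}
For $f \in \mathcal{B}$ and $z \in \mathbb{H}$ we have
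\[
 \int_{X_0(q)} \Theta(w,z,z) f(w)\, d\mu(w) = \frac{4f(z)^2}{\rho_f}.
\]
\end{lemma}

\textbf{Proof.} Fix $z$. The majorant $\sum_{\gamma \in M_2(\mathbb{Z})} e^{-\pi yP(\gamma;w,z)}$ is $SL_2(\mathbb{Z})$-invariant in $w$, and by \eqref{rows} it is $O_z(v)$ for $v \geq 1/2$. Since $f$ decays exponentially at the cusps, we may rearrange and unfold freely.

The matrices $\gamma \in R$ with $q \mid a$ are those whose first column vanishes modulo $q$. This set is stable under left multiplication by $SL_2(\mathbb{Z})$. It contributes an $SL_2(\mathbb{Z})$-invariant function of $w$, whose integral against $f$ vanishes by \eqref{new}. The rest of $R$ is the union of the sets $\Delta_n$, each of which is stable under left multiplication by $\Gamma$.

A matrix in $\Delta_0$ has rank one. Its first column is a multiple of a primitive vector whose lower entry is divisible by $q$, so its $\Gamma$-orbit contains a matrix $\gamma$ with bottom row zero. The stabilizer of such a $\gamma$ is $\sm{1}{\mathbb{Z}}{0}{1}$, and $P(\gamma;w,z)$ is independent of $u$ by \eqref{rows}. After unfolding, the orbit contributes nothing, because $\int_0^1 f(u+iv)\,du = 0$.

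Now let $n \geq 1$. The group $\Gamma$ acts freely on $\Delta_n$, while $\pm I$ acts trivially on $\mathbb{H}$. By \eqref{equiv} we have $P(\gamma;w,z) = nP(I;w,\gamma z)$. The contribution of $\Delta_n$ therefore unfolds to
\begin{equation}\label{nth}
 2y\, e(nx) \sum_{\gamma \in \Gamma\backslash\Delta_n} \int_{\mathbb{H}} e^{-\pi ny P(I;w,\gamma z)} f(w)\, d\mu(w).
\end{equation}
Again by \eqref{equiv}, $P(I;\cdot,\cdot)$ is a point-pair invariant. By Selberg's eigenfunction principle \cite[Section 1.8]{Iw}, the integral equals $hf(\gamma z)$, where $h$ depends only on $ny$ and the Laplace eigenvalue. We compute $h$ from the eigenfunction $v^{1/2+it_f}$ at the point $i$:
\[
 h = \int_0^{\infty}\int_{\mathbb{R}} e^{-\pi ny(1+u^2+v^2)/v}\, v^{1/2+it_f}\, \frac{du\,dv}{v^2} = \frac{2K_{it_f}(2\pi ny)}{\sqrt{ny}}.
\]
By \eqref{hecke}, the expression \eqref{nth} equals
\[
 4f(z)\, \lambda_f(n)\sqrt{y}\,K_{it_f}(2\pi |n|y)e(nx).
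\]
The same formula gives the contribution of $\Delta_n$ for $n<0$. Indeed, right multiplication by $\sm{-1}{0}{0}{1}$ maps $\Delta_{|n|}$ onto $\Delta_{n}$. By \eqref{rows} it changes $P(\gamma;w,z)$ into $P(\gamma;w,-\bar z)$, and we have $\lambda_f(|n|)f(-\bar z) = \lambda_f(n)f(z)$. Summing over $n$ and using \eqref{fourier}, we obtain the lemma. \qed

\section{The contribution of the oldforms}\label{sec5}

Let $\mathcal{V}$ be the span of the cusp forms $g$ of level one with $|t_g| \leq T$, and let $(\cdot,\cdot)$ be the inner product on $X_0(1)$. The space $\mathcal{V}$ is finite-dimensional and independent of $q$. At most $2\dim\mathcal{V}$ oldforms occur in Theorem \ref{thm1}, and each has the shape $f(z) = g_1(z)+g_2(qz)$ with $g_1,g_2 \in \mathcal{V}$. Summing over $\Gamma\backslash SL_2(\mathbb{Z})$, we get
\[
 1 = \|f\|_2^2 = (q+1)\bigl((g_1,g_1)+(g_2,g_2)\bigr) + 2\sqrt{q}\,\Re\,(g_1,T_qg_2),
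\]
where $T_qg(z) = q^{-1/2}\bigl(g(qz)+\sum_{j \bmod q} g((z+j)/q)\bigr)$ is the Hecke operator of level one.

For each of the finitely many Hecke eigenforms $g$ in an orthonormal basis of $\mathcal{V}$, the Rankin--Selberg asymptotic $\sum_{n \leq N} |\lambda_g(n)|^2 \sim c_gN$ (see \cite[Chapter 8]{Iw}) forces $\lambda_g(q) = o(\sqrt{q})$. So for large $q$ we have $(g_1,g_1)+(g_2,g_2) \ll 1/q$. All norms on $\mathcal{V}$ are equivalent, and therefore $\|f\|_4^4 \leq \|f\|_{\infty}^2 \ll 1/q$. For the finitely many remaining $q$ this bound is trivial, since $f$ is a unit vector in a fixed finite-dimensional space of bounded functions. Hence the oldforms contribute $O(1/q)$ to the sum in Theorem \ref{thm1}.

\section{Estimating the kernel}\label{sec6}

\subsection{Proof of Theorem \ref{thm2}}

Let $z$ be reduced, and put $A = 1+y\sqrt{q}$ and $\theta(w) = \Theta(w,z,z)$. Lemma \ref{symm} gives
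\begin{equation}\label{atinfty}
 \theta(w) = \Theta(z,z,w) = v\sum_{\gamma \in R} e(u\det\gamma)\, e^{-\pi v|\gamma|_z^2}.
\end{equation}
Using \eqref{fricke}, then Lemma \ref{symm}, and then \eqref{equiv} with $RW=J$, we also get
\[
 \theta(Ww) = \Theta(w,Wz,z) = \Theta(z,Wz,w) = v\sum_{\gamma \in J} e\Bigl(\frac{u\det\gamma}{q}\Bigr) e^{-\pi v|\gamma|_z^2/q}.
\]
For $k \geq 1$, the bounds \eqref{countR} and \eqref{countJ} show that there are $O(Ak^4)$ matrices in $R$ with $|\gamma|_z \leq k$, and $O(Ak^4)$ matrices in $J$ with $|\gamma|_z \leq k\sqrt{q}$. Estimating both series trivially, we obtain
\begin{equation}\label{trivial}
 |\theta(w)|+|\theta(Ww)| \ll Av \qquad (v \geq 1/2).
\end{equation}

Let $\mathcal{F}$ be the standard fundamental domain for $SL_2(\mathbb{Z})$. Its translates by $I$ and $\sm{0}{-1}{1}{j}$, $0 \leq j<q$, form a fundamental domain for $\Gamma$. As $W$ normalizes $\Gamma$, so do their images under $W$, namely
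\[
 W\mathcal{F} \quad \text{and} \quad (\mathcal{F}+j)/q, \quad 0 \leq j<q.
\]
Let $\mathcal{D}$ be the part of $\bigcup_j(\mathcal{F}+j)/q$ where $v \leq 1$. By \eqref{new}, \eqref{decay} and \eqref{trivial}, the integral of $\theta f$ over $W\mathcal{F}$ and over the part where $v>1$ is $O(A\rho_f)$. Hence Lemma \ref{unfold} gives
\[
 \frac{4f(z)^2}{\rho_f} = \int_{\mathcal{D}} \theta f\, d\mu + O(A\rho_f).
\]
By Bessel's inequality and \eqref{rhosum},
\begin{equation}\label{bessel}
 \sum_{f \in \mathcal{B}} \frac{|f(z)|^4}{\rho_f^2} \ll \int_{\mathcal{D}} |\theta|^2\, d\mu + A^2.
\end{equation}

The set $\mathcal{D}$ lies in a rectangle of width one with $1/(2q) \leq v \leq 1$. We enlarge it to this rectangle, insert \eqref{atinfty} and integrate over $u$:
\[
 \int_{\mathcal{D}} |\theta|^2\, d\mu \leq \int_{1/(2q)}^{1} \sum_{\substack{\gamma_1,\gamma_2 \in R\\ \det\gamma_1 = \det\gamma_2}} e^{-\pi v(|\gamma_1|_z^2+|\gamma_2|_z^2)}\, dv.
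\]
Sort the pairs by the integer $k \geq 1$ for which $k-1 \leq \sqrt{v}\max_j|\gamma_j|_z < k$. We apply \eqref{pairs} with $X = k/\sqrt{v}$. Then $1\leq X \leq k\sqrt{2q}$ and $B \ll k$, so the integrand is
\[
 \ll \frac{q^{\varepsilon}A^2}{v}\sum_{k \geq 1} k^{8+\varepsilon}e^{-\pi(k-1)^2} \ll \frac{q^{\varepsilon}A^2}{v}.
\]
The right hand side of \eqref{bessel} is therefore $O(q^{\varepsilon}A^2)$. Since $A^2 \ll 1+qy^2$, Theorem \ref{thm2} follows from \eqref{HL}. \qed

\subsection{Proof of Theorem \ref{thm1}}

By Section \ref{sec5} it remains to treat the newforms. For $f \in \mathcal{B}$ the function $|f|$ is invariant under $\Gamma \cup \Gamma W$. By Lemma \ref{plane}, $\|f\|_4^4$ is thus at most twice the integral of $|f|^4$ over the reduced points with $0 \leq x<1$, and all of these have $y \geq 1/(2q)$. We use Theorem \ref{thm2} for $y \leq 1$, and \eqref{decay} together with \eqref{rhosum} for $y>1$. This gives
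\[
 \sum_{f \in \mathcal{B}} \|f\|_4^4 \ll q^{\varepsilon}\int_{1/(2q)}^1 \Bigl(\frac1q+y^2\Bigr)\frac{dy}{y^2} + \sum_{f \in \mathcal{B}}\rho_f^4 \ll q^{\varepsilon},
\]
as claimed. \qed

\end{document}
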